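\documentclass{article}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tOh}{\widetilde{\mathcal{O}}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\cv}{\mathit{cv}}
\newcommand{\score}{\mathit{sc}}
\newcommand{\sh}{\mathit{sh}}
\newcommand{\per}{\mathit{per}}
\newcommand{\occ}{\mathit{occ}}
\newcommand{\Occ}{\mathit{Occ}}
\newcommand{\Sync}{\mathit{Sync}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PC}{\textsc{PartialCovers}}
\newcommand{\APC}{\textsc{AllPartialCovers}}

\title{Partial Covers of Packed Words in Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{$\alpha$-partial cover} of a word $w$ is a factor whose occurrences together contain at least $\alpha$ positions of $w$.
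For $|w|=n$, Kociumaka et al.\ computed all shortest $\alpha$-partial covers for a given $\alpha$, and a shortest one for every $\alpha$, in $\Oh(n\log n)$ time.
Radoszewski later reduced both bounds to $\Oh(n)$.
A word over an alphabet of size $\sigma$, however, fits in $\Oh(n/\log_\sigma n)$ machine words.
We solve both problems deterministically in $\Oh(n/\log_\sigma n)$ time and space, which is optimal for every $2\le\sigma\le n^{\Oh(1)}$.
\end{abstract}

\section{Introduction}
Many repetitive words are not periodic, because the copies of the repeated factor overlap irregularly.
Such words are studied under the name of \emph{quasiperiodicity}, which goes back to Apostolico and Ehrenfeucht~\cite{AE}.
Its central notion is a \emph{cover}, a factor whose occurrences contain all positions of the word.
The shortest cover~\cite{AFI} and all covers~\cite{MS} can be found in linear time.

One wrong letter is enough to destroy a cover.
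Kociumaka, Pissis, Radoszewski, Rytter, and Wale\'n~\cite{KPRRW} therefore proposed a quantitative version.
Let $\cv(u)$ be the number of positions of $w$ that lie in occurrences of $u$.
The factor $u$ is an \emph{$\alpha$-partial cover} of $w$ if $\cv(u)\ge\alpha$.
They posed two problems.

\medskip\noindent\PC\ \textbf{problem}

\textbf{Input:} a word $w$, $|w|=n$, and a threshold $\alpha\in\{1,\ldots,n\}$.

\textbf{Output:} all $\alpha$-partial covers of $w$ of minimum length.

\medskip\noindent\APC\ \textbf{problem}

\textbf{Input:} a word $w$, $|w|=n$.

\textbf{Output:} one $\alpha$-partial cover of minimum length for each $\alpha\in\{1,\ldots,n\}$.

\medskip
The main theorem of~\cite{KPRRW} solves both in $\Oh(n\log n)$ time and $\Oh(n)$ space, using an annotated suffix tree called the Cover Suffix Tree.
Radoszewski~\cite{Rad} constructed this tree in linear time and solved both problems in $\Oh(n)$ time for integer alphabets.
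To the best of our knowledge, no faster algorithm is known for either problem, even for binary words.

For small alphabets, linear time exceeds the size of the input.
We work in the word RAM with $\Theta(\log n)$-bit machine words.
The alphabet is $\{0,\ldots,\sigma-1\}$ with $2\le\sigma\le n^{\Oh(1)}$, and $w$ is \emph{packed}, that is, stored with $\lceil\log\sigma\rceil$ bits per letter in $\Theta(n/\log_\sigma n)$ machine words.
In this model Radoszewski and Zuba~\cite{RZ} computed the exact covers in $\Oh(n/\log_\sigma n)$ time.
They use the fact that a cover is both a prefix and a suffix of $w$.
A partial cover can be located anywhere, and the Cover Suffix Tree is too large to be written down in sublinear time.

An explicit output can be too large as well, so we represent it compactly.
For \PC\ we return the common length of the reported factors and the starting positions of their leftmost occurrences, as a sorted list of disjoint intervals.
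The factors can then be listed, without repetitions, in constant time each.
For \APC\ we return a data structure that, given $\alpha$, reports the length and a starting position of a shortest $\alpha$-partial cover in constant time.

\begin{example}
Let $w=\mathtt{a}^k\mathtt{b}^k$ and $\alpha=k+1$.
The shortest $\alpha$-partial covers are the $n/2$ factors of length $k+1$.
Their starting positions form a single interval.
\end{example}

\noindent\textbf{Our contribution.}
We determine the complexity of both problems for all alphabet sizes.

\begin{theorem}\label{thm:main}
For a packed word of length $n$ over an alphabet of size $\sigma$, the \PC\ and \APC\ problems can be solved deterministically in $\Oh(n/\log_\sigma n)$ time and space.
This running time is optimal.
\end{theorem}

The bound is $o(n)$ whenever $\sigma=n^{o(1)}$, and it is $\Oh(n/\log n)$ for a constant alphabet.

\paragraph{\bf Outline of the Algorithm}
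A shortest partial cover is aperiodic and, unless it is a single letter, it covers more than $n/\sigma$ positions.
The second property leaves few candidates among short factors, and one packed scan of $w$ evaluates them all.
The first property lets us count covered positions using only occurrences and pairs of occurrences.
For lengths between $L$ and $2L$, we attach these to $\Oh(n/L)$ anchors and obtain weighted dominance sums in the plane, to be maximized along diagonals.
A direct solution takes roughly linear time when $L$ is close to $\sqrt n$.
We save more than any power of $\log n$ by a reduction to thin $(\max,+)$ matrix products.

Several ingredients come from earlier work.
Radoszewski~\cite{Rad} also obtains $\cv$ by correcting the number of occurrences for overlaps.
Our anchors are derived from the synchronizing sets of Kempa and Kociumaka~\cite{KK}, in the construction of Ellert and Kociumaka~\cite{EK}.
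Anchors with tries of their left and right extensions are used for the longest common substring problem by Charalampopoulos et al.~\cite{CKPR}, and pairs of heavy paths in two trees by Gagie et al.~\cite{GGN}.
Chan and Har-Peled~\cite{CH} related a similar planar problem to $(\min,+)$-convolution.
Cutting a convolution into matrix products is an idea of Bremner et al.~\cite{Bre}, and we compute the products with the algorithm of Williams~\cite{Wil}.

\paragraph{\bf Structure of the Paper}
Section~\ref{sec:profile} defines \emph{cover profiles} and shows that a small profile solves \APC.
Section~\ref{sec:diag} states the auxiliary geometric result.
In Section~\ref{sec:construction} we use it to construct a profile and to solve \PC; its proof is deferred to Section~\ref{sec:details}.
Section~\ref{sec:lower} gives the lower bound and shows that every optimal algorithm must also speed up a $(\max,+)$-convolution.
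Section~\ref{sec:conclusions} lists open questions.

\section{Scores and Cover Profiles}\label{sec:profile}
Positions are numbered from $0$, and $w[i\dd j)$ stands for $w[i]\cdots w[j-1]$.
All intervals are intervals of integers.
We write $u^R$ for the reverse of $u$ and $\per(u)$ for its smallest period, and we call $u$ \emph{aperiodic} if $\per(u)>|u|/2$.
By $\Occ(u)$ we denote the set of starting positions of $u$ in $w$, and $\occ(u)=|\Occ(u)|$.
The length of a shortest $\alpha$-partial cover is $\sh(\alpha)$.
Finally, $x^+=\max(x,0)$, $\one[C]$ is the indicator of a condition $C$, and $\tOh$ hides factors polynomial in $\log n$.

Rounding $\sigma$ up to a power of two does not change the packed representation, so let $\sigma$ be a power of two.
If $\sigma>n^{1/8}$, then the upper bound in Theorem~\ref{thm:main} is $\Oh(n)$ and follows from~\cite{Rad}; leftmost occurrences are read from the suffix tree.
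Until the end of Section~\ref{sec:details} we assume that $\sigma\le n^{1/8}$ and that $n$ is sufficiently large.
We denote by $K$ the largest power of two not exceeding $n^{1/8}$.

\begin{lemma}\label{lem:necessary}
A shortest $\alpha$-partial cover $u$ is aperiodic. If $|u|>1$, then $\cv(u)>n/\sigma$.
\end{lemma}
\begin{proof}
If $p=\per(u)\le|u|/2$, then the prefix of length $|u|-p$ is a cover of $u$, so it is a shorter $\alpha$-partial cover of $w$.
Some letter covers at least $n/\sigma$ positions, so $|u|>1$ implies $\alpha>n/\sigma$.
\end{proof}

Define the \emph{score} of a non-empty word $u$ as
\[
\score(u)=|u|\cdot\occ(u)-\sum_{\substack{i,i'\in\Occ(u)\\ i<i'}}\big(|u|-(i'-i)\big)^+ .
\]

\begin{lemma}\label{lem:score}
We have $\score(u)\le\cv(u)$, with equality if $u$ is aperiodic.
\end{lemma}
\begin{proof}
A position contained in exactly $k$ occurrences contributes $k-\binom k2$ to the score.
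This is at most its contribution $\min(k,1)$ to $\cv(u)$, with equality for $k\le2$.
If three occurrences share a position, then two of them start at distance less than $|u|/2$, and this distance is a period of $u$.
\end{proof}

\begin{example}
For $w=\mathtt{ababaaba}$ we have $\score(\mathtt{aba})=9-1=8=\cv(\mathtt{aba})$.
For $w=\mathtt{aaaaa}$ we have $\score(\mathtt{aaa})=9-2-2-1=4$, whereas $\cv(\mathtt{aaa})=5$.
\end{example}

By the two lemmas, it suffices to work with scores.

\begin{observation}\label{obs:score}
We have $\sh(\alpha)=\min\{|u|:\score(u)\ge\alpha\}$.
A word $u$ is a shortest $\alpha$-partial cover if and only if $|u|=\sh(\alpha)$ and $\score(u)\ge\alpha$.
\end{observation}

A \emph{segment} consists of an interval $\Lambda\subseteq[1,n]$ and integers $\kappa,\mu,x,y$ such that, for each $\ell\in\Lambda$, a factor of length $\ell$ and score $\kappa\ell+\mu$ starts at position $\min(x,y-\ell)$.
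We call $\kappa\ell+\mu$ the \emph{value} of the segment at $\ell$.
In particular, one factor with a known score and position forms a segment with $|\Lambda|=1$.
A \emph{cover profile} of $w$ is a set of segments in which, for each $\alpha\in[1,n]$, some segment has value at least $\alpha$ at $\sh(\alpha)$.

As in~\cite{KPRRW}, the answers are extracted from an upper envelope.

\begin{lemma}\label{lem:if_profile}
Given a cover profile with $z$ segments, \APC\ can be solved in $\Oh(z\log z+n/\log n)$ time.
\end{lemma}
\begin{proof}
Let $E(\ell)$ be the maximum value of a segment at $\ell$, or $-\infty$ if no segment is defined there.
By Observation~\ref{obs:score}, $\sh(\alpha)=\min\{\ell:E(\ell)\ge\alpha\}$.
The upper envelope of $z$ line segments can be computed in $\Oh(z\log z)$ time~\cite{Her}.
We apply this to the graphs of our segments, prolonged horizontally by $\frac13$ at both ends along their lines, and restrict the result to integers.
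This splits the lengths with finite $E$ into $\Oh(z\log z)$ intervals, on each of which $E$ agrees with one known segment.

We scan these intervals from left to right and keep the maximum $\rho$ of $0$ and the values seen so far.
Suppose that $E(\ell)=\kappa\ell+\mu$ on the current interval $[\ell_1,\ell_2]$ and that $\rho'=\max(E(\ell_1),E(\ell_2))$ exceeds $\rho$.
We then assign the thresholds $\alpha\in(\rho,\rho']$ to this interval.
For each of them, $\sh(\alpha)=\ell_1$ if $E(\ell_1)\ge\alpha$, and $\sh(\alpha)=\lceil(\alpha-\mu)/\kappa\rceil$ otherwise.
The segment provides a starting position.

The assigned ranges partition $[1,n]$.
We mark their first elements in a bit vector of length $n$.
Prefix counts for chunks of $\lfloor\frac12\log n\rfloor$ bits and a lookup table, built in $\Oh(n/\log n)$ time, identify the range containing a given $\alpha$ in constant time.
\end{proof}

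\section{Maxima on Diagonals}\label{sec:diag}
The $(\max,+)$-product of matrices $U$ and $V$ has entries $\max_k(U[x,k]+V[k,y])$.
We use the following result; see the proof of Theorem~2.1 in the arXiv version of~\cite{Wil}.
It is given there for $(\min,+)$ and non-negative entries, which is equivalent by negating and shifting.

\begin{lemma}[\cite{Wil}]\label{lem:williams}
There is a constant $\gamma\in(0,1)$ such that the $(\max,+)$-product of an $N\times k$ matrix and a $k\times N$ matrix can be computed deterministically in $N^2(\log N)^{\Oh(1)}$ time, provided that $k\le2^{(\log N)^\gamma}$ and each entry is $-\infty$ or an integer of absolute value $N^{\Oh(1)}$.
\end{lemma}

Let $D=\lfloor2^{(\log n)^{\gamma/2}}\rfloor$.
Note that $D=n^{o(1)}$ and that $D$ grows faster than every power of $\log n$.

An instance of the \emph{diagonal problem} consists of an integer $L\in[K,n]$, intervals $I,J\subseteq[0,2L)$, and $m$ \emph{items}, where $1\le m\le n^{\Oh(1)}$.
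Item $j$ has coordinates $a_j,b_j,p_j\in[0,n]$ and a sign $\varepsilon_j\in\{-1,1\}$.
We consider the function
\[
G(a,b)=\sum_{j}\varepsilon_j\cdot\one[a\le a_j]\cdot\one[b\le b_j]\cdot(a+b-p_j)^+
\]
on the domain $\Omega=\{(a,b)\in I\times J: L\le a+b<2L\}$.
The \emph{diagonal} $\ell$ is the set of points of $\Omega$ with $a+b=\ell$.

A \emph{piece} is a non-empty set $\{(a,b)\in I'\times J':a+b\in\Lambda'\}$, for intervals $I'\subseteq I$, $J'\subseteq J$, $\Lambda'\subseteq[L,2L)$, on which each of the $3m$ conditions
\[
a\le a_j,\qquad b\le b_j,\qquad a+b>p_j
\]
is either always true or always false.
Every point of $\Omega$ is a piece by itself.
On a piece we have $G(a,b)=\kappa(a+b)+\mu$, where $\kappa$ and $\mu$ are the sums of $\varepsilon_j$ and of $-\varepsilon_jp_j$, respectively, over the items satisfying all three conditions.

\begin{lemma}\label{lem:diag}
In $\tOh(mL/D)$ time one can compute a family of pieces such that, on every non-empty diagonal, the maximum of $G$ is attained at a point of one of these pieces.
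\end{lemma}

Sweeping each diagonal separately would take $\tOh(mL)$ time, so the content of the lemma is the factor $D$.
We prove it in Section~\ref{sec:details}.

\section{$\Oh(n/\log_\sigma n)$-time Construction of a Cover Profile}\label{sec:construction}
We call a factor \emph{short} if its length is less than $K$, and \emph{long} otherwise.

\paragraph{\bf Short Factors}
These are evaluated one by one, after we discard all but a few of them.

\begin{lemma}\label{lem:short}
In $\Oh(n/\log_\sigma n)$ time one can compute a list of $\Oh(\sqrt n)$ factors, with their scores and leftmost occurrences, that contains every shortest $\alpha$-partial cover for every $\alpha$ with $\sh(\alpha)<K$.
\end{lemma}
\begin{proof}
Let $\eta=n^{1/8}$ and $B=\lfloor\log_\sigma\eta\rfloor$, so that $1\le B=\Theta(\log_\sigma n)$ and $\sigma^B\le\eta$.
Cut $w$ into blocks of $B$ letters, padding the last one with zeros.
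Treating the blocks as letters, we build the suffix array in $\Oh(n/B)$ time~\cite{KSB}.
This sorts the suffixes of the padded word that start at multiples of $B$.
We \emph{sample} every $q$th of them in the sorted order, where $q=\lfloor n/(\sigma KB)\rfloor\ge1$.
There are $\Oh(\sigma K)=\Oh(\eta^2)$ samples.

A \emph{candidate} is a non-empty word $xy$ of length less than $K$, where $x$ is any word of length at most $B$ and $y$ is a possibly empty prefix of a sample.
There are $\Oh(\eta^4)$ candidates.
We claim that a shortest $\alpha$-partial cover $u$ with $|u|<K$ is among them.
This is clear if $|u|\le B$.
Otherwise Lemma~\ref{lem:necessary} gives $\occ(u)>n/(\sigma K)$, so at least $q$ occurrences start at positions with the same remainder modulo $B$.
Hence $u=xy$, where $|x|<B$ and $y$ occurs at $q$ or more multiples of $B$.
The suffixes beginning with $y$ are consecutive in the sorted order, so one of them is sampled.

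Two occurrences of $u$ can start at distance $p\in[1,|u|)$ only if $p$ is a period of $u$.
In that case such pairs correspond to the occurrences of $u[0\dd p)u$.
Therefore
\[
\score(u)=|u|\cdot\occ(u)-\sum_{\substack{1\le p<|u|\\ p\text{ is a period of }u}}(|u|-p)\cdot\occ\big(u[0\dd p)u\big).
\]
It remains to count and locate the occurrences of the words $u[0\dd p)u$, for all candidates $u$ and $p\in[0,|u|)$.
Their total length is $\Oh(\eta^6)$.
We build their Aho--Corasick automaton~\cite{AC} and tabulate its transitions for all $\Oh(\eta^7)$ pairs consisting of a state and a block.

We run the automaton on $w$ one block at a time, recording for each pair how many times it is used and where it is used first.
The final incomplete block is read letter by letter, without padding.
Next we replay each used pair once, letter by letter, and obtain for each state the number of visits and the time of the first visit.
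Sums and minima of these values over the subtrees of the tree of failure links give the number of occurrences and the leftmost occurrence of every dictionary word.
Candidates that do not occur are removed.
The total time is $\Oh(n/B)+\tOh(\eta^7)=\Oh(n/\log_\sigma n)$.
\end{proof}

\paragraph{\bf Anchors}
For long factors we use two known tools.
For $1\le\tau\le n/2$, a set $\Sync\subseteq[0,n-2\tau]$ is \emph{$\tau$-synchronizing}~\cite{KK} if it satisfies:
\begin{description}
\item[\quad Consistency:] for $i\in[0,n-2\tau]$, whether $i\in\Sync$ depends only on the word $w[i\dd i+2\tau)$;
\item[\quad Density:] for $i\in[0,n-3\tau+1]$, we have $\Sync\cap[i,i+\tau)=\emptyset$ if and only if $\per(w[i\dd i+3\tau-1))\le\tau/3$.
\end{description}

\begin{lemma}[\cite{KK,EK}]\label{lem:tools}
After deterministic $\Oh(n/\log_\sigma n)$-time preprocessing, one can compute:
\begin{enumerate}[(1)]
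\item the length of the longest common prefix of any two suffixes of $w$ in $\Oh(1)$ time~\cite{KK};
\item for any $\tau\le n/2$, a $\tau$-synchronizing set of size $\Oh(n/\tau)$ in $\Oh(n/\tau)$ time~\cite{EK}.
\end{enumerate}
\end{lemma}

We perform this preprocessing once for $w$ and once for $w^R$, which is obtained in $\Oh(n/\log_\sigma n)$ time with a lookup table.
Factors of $w$, and factors of $w^R$, can then be compared in constant time.

Fix a power of two $L\in[K,n]$; we now deal with the lengths in $[L,2L)$.
Let $\tau=L/4$ and $\lambda=3\tau-1$, and let $\Sync$ be given by Lemma~\ref{lem:tools}.
A position $s\in[0,n-\lambda]$ is an \emph{anchor} if $s\in\Sync$ or $s+\tau-1\in\Sync$.
Its \emph{context} is $w[s\dd s+\lambda)$.
There are $\Oh(n/L)$ anchors.

\begin{lemma}\label{lem:anchors}
The anchors have the following properties.
\begin{enumerate}[(a)]
\item Every occurrence of the context of an anchor starts at an anchor.
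\item Distinct anchors with equal contexts are at distance greater than $\tau/3$.
\item Every aperiodic factor of length at least $L$ contains the context of an anchor.
\end{enumerate}
\end{lemma}
\begin{proof}
The words of length $2\tau$ at positions $s$ and $s+\tau-1$ are a prefix and a suffix of $w[s\dd s+\lambda)$, so (a) follows from consistency.
For an anchor $s$ the set $\Sync\cap[s,s+\tau)$ is non-empty.
By density, its context has no period of length at most $\tau/3$, which yields (b).

For (c), let $w[i\dd e)$ be aperiodic with $e-i\ge4\tau$.
Suppose that each of its windows of length $\lambda$ has smallest period at most $\tau/3$.
Two consecutive windows, with smallest periods $p$ and $p'$, share $\lambda-1\ge p+p'$ letters.
By the periodicity lemma~\cite{FW}, the shared part has period $\gcd(p,p')$.
So do both windows, and hence $p=p'$.
Then $w[i\dd e)$ has period $p$, a contradiction.

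Thus some window has smallest period greater than $\tau/3$, and density gives $s\in\Sync$ with $i\le s$ and $s+2\tau\le e$.
If $s-\tau+1\ge i$, then $s-\tau+1$ is an anchor whose context lies in $w[i\dd e)$.
Otherwise $s+\lambda\le i+4\tau-3\le e$, and $s$ is such an anchor.
\end{proof}

\paragraph{\bf Items}
We create an item $j$ for each pair of anchors $s\le s'<s+2L$ with equal contexts.
We set $s_j=s$ and $p_j=s'-s$, with $\varepsilon_j=1$ if $s=s'$ and $\varepsilon_j=-1$ otherwise.
The item has two words:
\begin{itemize}
\item $X_j$ is the reverse of the longest common suffix of $w[0\dd s)$ and $w[0\dd s')$;
\item $Y_j$ is the longest common prefix of $w[s\dd n)$ and $w[s'\dd n)$.
\end{itemize}
By Lemma~\ref{lem:anchors}(b) there are $\Oh(n/L)$ items.
We list them in $\tOh(n/L)$ time by sorting the anchors by their contexts, with ties broken by position.

\begin{lemma}\label{lem:items}
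Let $u=X^RY$, where $|u|<2L$ and $Y$ begins with the context of an anchor.
Let $H$ be the set of items $j$ such that $X$ is a prefix of $X_j$ and $Y$ is a prefix of $Y_j$.
Then
\[
\Occ(u)=\{s_j-|X|: j\in H,\ \varepsilon_j=1\}\qquad\text{and}\qquad\score(u)=\sum_{j\in H}\varepsilon_j\,(|u|-p_j)^+ .
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:anchors}(a), each occurrence of $u$ starts at $s-|X|$ for an anchor $s$, and all these anchors have the same context.
The item of a pair $(s,s')$ belongs to $H$ exactly when $u$ occurs at both $s-|X|$ and $s'-|X|$.
Hence the positive items of $H$ correspond to the occurrences, and the negative ones to the pairs of occurrences at distance less than $2L$.
Other pairs contribute nothing to the score.
\end{proof}

\paragraph{\bf Groups}
We sort the words $X_j$ and build their compact trie, and we do the same for the words $Y_j$.
We decompose both tries into heavy paths~\cite{ST}, assigning the implicit nodes of each edge to the path of its lower endpoint.
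Every prefix of a stored word then lies on exactly one path, and the prefixes of one stored word lie on $\Oh(\log n)$ paths.
The depths of the nodes on a path $P$ form an interval.
We denote by $P[a]$ the word spelled by the node of depth $a$ on $P$.

For a path $P$ of the first trie and a path $Q$ of the second, the \emph{group} $(P,Q)$ consists of the items $j$ such that $X_j$ has a prefix on $P$ and $Y_j$ has a prefix on $Q$.
Within this group, let $a_j$ and $b_j$ be the lengths of the longest such prefixes.
Each item belongs to $\Oh(\log^2n)$ groups.
Hence the non-empty groups have total size $\tOh(n/L)$, and they can be listed in $\tOh(n/L)$ time.

A group defines an instance of the diagonal problem, in which $I$ is the set of depths on $P$ that lie in $[0,2L)$, and $J$ is the set of depths on $Q$ that lie in $[\lambda,2L)$.
We say that a point $(a,b)\in\Omega$ \emph{represents} the word $u=P[a]^RQ[b]$.
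Since $b\ge\lambda$, Lemma~\ref{lem:items} applies to $u$, and $H$ is the set of items of the group with $a\le a_j$ and $b\le b_j$.
This gives the first part of the following observation.
The second part follows from Lemmas~\ref{lem:necessary} and~\ref{lem:anchors}(c): we split the factor at an anchor $s$ whose context it contains, and the two sides are prefixes of the words of the item $(s,s)$.

\begin{observation}\label{obs:groups}
\begin{enumerate}[(1)]
\item If $(a,b)$ represents $u$, then $\score(u)=G(a,b)$.
Moreover, the leftmost occurrence of $u$ starts at $s-a$, where
\[
s=\min\{s_j:\varepsilon_j=1,\ a\le a_j,\ b\le b_j\},
\]
and $u$ does not occur if this set is empty.
\item Every shortest $\alpha$-partial cover with length in $[L,2L)$ is represented by a point of some group.
\end{enumerate}
\end{observation}

The number $s$ is the same for all points of a piece.
For each group we build a three-dimensional range tree~\cite{Ben} on the points $(a_j,b_j,p_j)$, in time $\tOh(m)$ for $m$ items.
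Range sums and range minima then give $\kappa$, $\mu$ and $s$ for any piece in $\tOh(1)$ time.

\paragraph{\bf The Profile and Its Complexity}
We can now assemble the profile.

\begin{lemma}\label{lem:profile}
A cover profile with $\tOh(n/D)$ segments can be constructed in $\Oh(n/\log_\sigma n)$ time.
\end{lemma}
\begin{proof}
Each factor listed by Lemma~\ref{lem:short} becomes a segment.
For each power of two $L\in[K,n]$ and each non-empty group we apply Lemma~\ref{lem:diag}.
Consider a resulting piece, given by $I',J',\Lambda'$, and compute its $\kappa$, $\mu$ and $s$.
We discard the piece if $s$ does not exist.
Otherwise let $\Lambda$ be the interval $(I'+J')\cap\Lambda'$.
For $\ell\in\Lambda$ the piece contains the point $(a,\ell-a)$ with $a=\max(\min I',\ell-\max J')$.
By Observation~\ref{obs:groups}(1), this point represents a factor of score $\kappa\ell+\mu$ that starts at
\[
s-a=\min(s-\min I',\ s+\max J'-\ell).
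\]
Thus the piece yields a segment.

Let $\alpha\in[1,n]$ and $\ell=\sh(\alpha)$.
If $\ell<K$, then Lemma~\ref{lem:short} and Observation~\ref{obs:score} provide a segment with value at least $\alpha$ at $\ell$.
Otherwise, by Observations~\ref{obs:score} and~\ref{obs:groups}, some group has a point with $G\ge\alpha$ on the diagonal $\ell$.
By Lemma~\ref{lem:diag}, one of the computed pieces contains such a point.
This piece is not discarded, because a word with a positive score occurs in $w$.
Hence the segments form a cover profile.

A group with $m$ items takes $\tOh(mL/D)$ time, as $L\ge D$.
For one value of $L$ this sums to $\tOh(n/D)$, and there are $\Oh(\log n)$ values of $L$.
Since $\tOh(n/D)=o(n/\log n)$, the total time is dominated by Lemmas~\ref{lem:short} and~\ref{lem:tools}.
\end{proof}

Lemmas~\ref{lem:if_profile} and~\ref{lem:profile} solve \APC\ in $\Oh(n/\log_\sigma n)$ time.

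\paragraph{\bf Reporting All Shortest Partial Covers}
To solve \PC, we first obtain $\ell=\sh(\alpha)$ as above.
If $\ell<K$, we select from the list of Lemma~\ref{lem:short} the factors of length $\ell$ and score at least $\alpha$.

Otherwise let $L$ be the power of two with $L\le\ell<2L$.
In a group with $m$ items, the conditions $a\le a_j$ and $\ell-a\le b_j$ cut the diagonal $\ell$ into at most $2m+1$ pieces.
For each piece with $G\ge\alpha$, the positions $s-a$ form an interval.
By Observations~\ref{obs:score} and~\ref{obs:groups}, the union of these intervals over all groups is exactly the set of leftmost occurrences of the shortest $\alpha$-partial covers.
We compute the union by sorting.
This step takes $\tOh(n/L)=\tOh(n^{7/8})$ time.

The space used by the whole algorithm is bounded by its running time.
This proves the upper bound in Theorem~\ref{thm:main}, subject to Lemma~\ref{lem:diag}.

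\section{Implementation Details}\label{sec:details}
We now prove Lemma~\ref{lem:diag}, distinguishing two cases by the number of items.

\begin{claim}
Lemma~\ref{lem:diag} holds if $m\le L/D$.
\end{claim}
\begin{proof}
Cut $I$ after each $a_j$, cut $J$ after each $b_j$, and cut $[L,2L)$ after each $p_j$.
The triples of resulting intervals partition $\Omega$ into pieces, and we output all of these pieces.
There are at most $(m+1)^2$ rectangles $I'\times J'$.
The number of pieces in a rectangle exceeds by at most one the number of lines $a+b=p_j$ that meet it.
Such a line meets at most $2m+1$ rectangles, because both coordinates are monotone along it.
Hence there are $\Oh(m^2)$ pieces.
Using binary search in each rectangle, we list them in $\tOh(m^2)=\tOh(mL/D)$ time.
\end{proof}

From now on $m>L/D$, and all the pieces that we output are single points.
Points outside $\Omega$ are ignored.
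Let
\[
d=D^2,\qquad t=D^3,\qquad N=\lceil L^{1/4}\rceil,\qquad M=dN.
\]
As $L=n^{\Theta(1)}$ and $D=n^{o(1)}$, we have $M^2\le L/D$.
A \emph{block} is an interval $[id,(i+1)d)$, a \emph{strip} is an interval $[iM,(i+1)M)$, and a \emph{tile} is a product of two strips.
The domain is covered by $\Oh(L^2/M^2)$ tiles.

A tile is \emph{bad} if, for some item $j$, it meets at least two of the lines
\[
a=a_j,\qquad b=b_j,\qquad a+b=p_j,
\]
and \emph{good} otherwise.
A block is \emph{crowded} if it contains more than $t$ of the $2m$ numbers $a_j,b_j$, counted with multiplicities.
A point of $\Omega$ is \emph{exceptional} if it lies in a bad tile or has a coordinate in a crowded block.

\begin{claim}
All exceptional points can be listed in $\tOh(mL/D)$ time.
\end{claim}
\begin{proof}
For one item, one tile meets the first two lines.
At most two tiles meet the first and the third, since $p_j-a$ takes $M$ consecutive values when $a$ ranges over a strip.
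Likewise, at most two tiles meet the second and the third.
So there are at most $5m$ bad tiles, with $\Oh(mM^2)=\Oh(mL/D)$ points in total.
There are at most $2m/t$ crowded blocks, and they account for $\Oh(dL\cdot m/t)=\Oh(mL/D)$ points.
\end{proof}

We output all exceptional points.
The remaining points are handled by the next claim.

\begin{claim}\label{clm:product}
In $\tOh(mL/D)$ total time one can find, for every product of two non-crowded blocks inside a good tile and every diagonal meeting this product, a point maximizing $G$ on their intersection.
\end{claim}
\begin{proof}
Consider a good tile $S_1\times S_2$.
If $a_j\in S_1$, then the tile misses the other two lines of item $j$.
The term of this item in $G$ is therefore either zero on the whole tile or equal to $\varepsilon_j\one[a\le a_j](a+b-p_j)$ on the whole tile.
Let $H_1$ be the set of items with $a_j\in S_1$ for which $b\le b_j$ and $a+b>p_j$ hold on the tile, so that the second option applies.
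For $a\in S_1$ let
\[
r_1(a)=\sum_{j\in H_1}\varepsilon_j\one[a\le a_j],\qquad
c_1(a)=-\sum_{j\in H_1}\varepsilon_jp_j\one[a\le a_j].
\]
Define $r_2(b)$ and $c_2(b)$ symmetrically, from the items with $b_j\in S_2$.
No item has both $a_j\in S_1$ and $b_j\in S_2$, and the term of an item with neither property depends only on $a+b$.
Thus, for some function $h$, on the tile we have
\begin{equation}\label{eq:tile}
G(a,b)=h(a+b)+(a+b)\big(r_1(a)+r_2(b)\big)+c_1(a)+c_2(b).
\end{equation}
We do not need to compute $h$.
The other four functions are tabulated by suffix sums, in time proportional to $M$ plus the number of items with $a_j\in S_1$ or $b_j\in S_2$.
An item is counted in $\Oh(L/M)$ tiles, so the total cost is $\Oh(L^2/M+mL/M)$.
This is $\Oh(mL/D)$, because $L<mD$ and $M\ge D^2$.

We identify a block with its first element.
For non-crowded blocks $x$ in $S_1$ and $y$ in $S_2$, and for $i\in[0,d)$, let
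\[
\rho_1(x,i)=r_1(x+i)-r_1(x),\qquad\rho_2(y,i)=r_2(y+i)-r_2(y).
\]
Both numbers lie in $[-t,t]$, as the blocks are not crowded.
Fix $\delta\in[0,2d-2]$.
In the product of the blocks $x$ and $y$, the points with coordinate sum $x+y+\delta$ are $(x+i,\,y+\delta-i)$, where $i,\delta-i\in[0,d)$.
By~\eqref{eq:tile}, the value of $G$ at such a point differs from
\[
\Phi(i)=(x+y+\delta)\big(\rho_1(x,i)+\rho_2(y,\delta-i)\big)+c_1(x+i)+c_2(y+\delta-i)
\]
by a quantity independent of $i$.

The first summand of $\Phi$ mixes $x$ with $y$.
We separate them by putting the values of $\rho_1$ and $\rho_2$ into the inner index of a matrix product.
The inner indices are the triples $(i,e,f)$ with $i,\delta-i\in[0,d)$ and $e,f\in[-t,t]$.
The rows of $U$ are the $N$ blocks of $S_1$, and the columns of $V$ are the $N$ blocks of $S_2$.
For non-crowded $x$ and $y$ we set
\begin{align*}
U[x,(i,e,f)]&=d\big((x+\delta)(e+f)+c_1(x+i)\big)+i
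&&\text{if }x+i\in I\text{ and }e=\rho_1(x,i),\\
V[(i,e,f),y]&=d\big(y(e+f)+c_2(y+\delta-i)\big)
&&\text{if }y+\delta-i\in J\text{ and }f=\rho_2(y,\delta-i).
\end{align*}
All other entries are $-\infty$.
Fix non-crowded $x,y$ and an index $i$.
If $(x+i,y+\delta-i)\in I\times J$, then exactly one pair $(e,f)$ makes both entries finite, and their sum is $d\,\Phi(i)+i$.
Otherwise no pair does.
Hence a finite entry $(x,y)$ of the $(\max,+)$-product, taken modulo $d$, is an index $i$ that maximizes $\Phi$ over the points of $I\times J$.
If $x+y+\delta\in[L,2L)$, this gives the required point.

The inner dimension is at most $d(2t+1)^2\le9D^8$.
Since $N=n^{\Theta(1)}$ and $\log D\le(\log n)^{\gamma/2}$, it is at most $2^{(\log N)^\gamma}$ for large $n$.
The finite entries have absolute value $N^{\Oh(1)}$.
By Lemma~\ref{lem:williams}, the matrices can be built and multiplied in $\tOh(N^2)$ time.
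Over all tiles and all $\delta$ this amounts to
\[
\tOh\left(\frac{L^2}{M^2}\cdot d\cdot N^2\right)=\tOh\left(\frac{L^2}{D^2}\right)=\tOh\left(\frac{mL}{D}\right).\qedhere
\]
\end{proof}

We also output the points found in Claim~\ref{clm:product}.
Take a point that maximizes $G$ on its diagonal.
Either it is exceptional, or Claim~\ref{clm:product} provides a point on the same diagonal with the same value.
This completes the proof of Lemma~\ref{lem:diag}.

\section{Optimality and a By-Product}\label{sec:lower}
The lower bound in Theorem~\ref{thm:main} is the cost of reading the input.
For $w=0^n$ we have $\sh(n)=1$, and changing any single letter to $1$ makes $\sh(n)>1$.
On $0^n$, an algorithm that determines $\sh(n)$ must therefore read the lowest bit of every letter.
These bits are spread over $\Omega(n/\log_\sigma n)$ machine words.
The proof of Theorem~\ref{thm:main} is now complete.

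We next show that a $(\max,+)$ computation is inherent in \APC.
For $f,g:[0,N)\to[0,N)$, their \emph{$(\max,+)$-convolution} is $h(k)=\max_{i+j=k}(f(i)+g(j))$, where $k\in[0,N)$.

\begin{theorem}\label{thm:conv}
If \APC\ can be solved in $T(n)$ time for packed words over four letters, then $h$ can be computed in $T(\Theta(N^2))+\Oh(N^2/\log N)$ time.
\end{theorem}
\begin{proof}
Let $Z=\mathtt{b}^{2N}$.
For each $i\in[1,N)$ we create a \emph{left} and a \emph{right} gadget, respectively
\[
\mathtt{a}^{3N-i}\,Z\,\mathtt{a}^{4N+f(i)-f(i-1)}\,Z\,\mathtt{a}^{3N}
\qquad\text{and}\qquad
\mathtt{a}^{3N}\,Z\,\mathtt{a}^{4N+g(i)-g(i-1)}\,Z\,\mathtt{a}^{3N-i}.
\]
Their middle runs have lengths strictly between $3N$ and $5N$.
We add \emph{plain} gadgets $\mathtt{a}^{3N}Z\mathtt{a}^{3N}$ until there are $20N$ gadgets in total.
The word $w$ is the concatenation of the gadgets, each followed by a separator, alternately \texttt{\#} and \texttt{\$}.
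It has length $\Theta(N^2)$ and consists of $\Oh(N)$ runs of equal letters, so we can write it in $\Oh(N^2/\log N)$ time.

Let $u_{i,j}=\mathtt{a}^{3N-i}Z\mathtt{a}^{3N-j}$ for $i,j\in[0,3N)$.
Suppose that $i+j=k<N$, so that $|u_{i,j}|=8N-k>7N$.
This word occurs twice in the left gadgets $1,\ldots,i$ and in the right gadgets $1,\ldots,j$, and once in every other gadget.
Two occurrences in one gadget overlap, and in the left gadget $i'$ they start at distance $6N+f(i')-f(i'-1)$.
The right gadgets are symmetric, so
\begin{equation}\label{eq:conv}
\cv(u_{i,j})=20N(8N-k)+6Nk+f(i)+g(j)-f(0)-g(0).
\end{equation}
In particular, $\cv(u_{i,j})\ge20N(8N-k)>140N^2$.

We claim that no factor $v$ of length at most $8N-k$ covers more positions than the best of these words.
\begin{itemize}
\item If $v$ contains a separator, then it has at most $10N$ occurrences and $\cv(v)\le80N^2$.
\item If $v$ has no separator and does not occur in a plain gadget, then $\cv(v)\le2N\cdot15N$.
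\item If $v$ is a power of $\mathtt{a}$ or of $\mathtt{b}$, then $\cv(v)\le130N^2$, by counting these letters in $w$.
\item If $v$ is any other factor of $\mathtt{a}^{3N}Z$ or $Z\mathtt{a}^{3N}$, then it occurs at most once per copy of $Z$, so $\cv(v)\le22N\cdot5N$.
\item Otherwise $v=u_{i,j}$ with $i+j\ge k$.
Decreasing a positive $i$ or $j$ by one destroys at most one occurrence, which loses at most $8N$ positions.
It gains a position in each of the more than $18N$ plain gadgets.
So $\cv$ only grows until $i+j=k$.
\end{itemize}
Thus the largest $\alpha$ with $\sh(\alpha)\le8N-k$ is the maximum of~\eqref{eq:conv} over $i+j=k$.
This number determines $h(k)$, and we find it by binary search with $\Oh(\log N)$ queries.
\end{proof}

Consequently, every optimal algorithm for \APC\ yields an $\Oh(N^2/\log N)$-time algorithm for this convolution.
Faster algorithms for the convolution are known~\cite{Bre,Wil}; the role of Theorem~\ref{thm:conv} is to explain why a tool such as Lemma~\ref{lem:williams} appears in our solution.

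\section{Conclusions}\label{sec:conclusions}
We have shown that \PC\ and \APC\ have complexity $\Theta(n/\log_\sigma n)$ for packed words, so neither is harder than reading the input.
For $\sigma\le n^{1/8}$, once \APC\ has been solved, all shortest $\alpha$-partial covers for any further $\alpha$ can be reported in $\tOh(n^{7/8})$ time.

Lemma~\ref{lem:williams} relies on fast rectangular matrix multiplication, and it would be interesting to reach the optimal bound by combinatorial means.
We also leave open whether the same bound holds for shortest partial seeds~\cite{KPRRW2}, where occurrences may overhang the ends of the word, and for the best factor with length in a prescribed range~\cite{KPRRW}.
The Cover Suffix Tree solves both problems in $\Oh(n)$ time~\cite{KPRRW,KPRRW2,Rad}.
In the latter problem the optimal factor need not be aperiodic or frequent, so Lemma~\ref{lem:necessary} has no counterpart there.

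\end{document}
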